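\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ls}{\lesssim}
\newcommand{\U}{e^{it\Delta}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[The inhomogeneous NLS equation below $L^2$]{The sharp well-posedness threshold below $L^2$ for the inhomogeneous NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
$$iu_t+\Delta u+\mu|x|^{-b}|u|^\alpha u=0,\qquad u_0\in H^s(\R^N),\quad s<0,$$
for all $N\ge1$, $0<b<\min\{2,N\}$ and $0<\alpha<\frac{4-2b}{N}$, with no symmetry assumption. We find an explicit $s_*<0$ such that the problem is locally well-posed, with a Lipschitz flow, for $s_*<s<0$, while the flow is not uniformly continuous for $s<s_*$. The endpoint $s=s_*$ is also decided, except when $(\alpha,b)$ lies on finitely many curves.
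\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and motivation}
This paper concerns rough solutions of the inhomogeneous nonlinear Schr\"odinger equation
\begin{equation}\label{INLS}\tag{INLS}
iu_t+\Delta u+\mu|x|^{-b}|u|^\alpha u=0,\qquad u(0)=u_0,
\end{equation}
where $u:\R\times\R^N\to\mathbb C$, $\mu=\pm1$ and, throughout,
\begin{equation}\label{range}
N\ge1,\qquad 0<b<\min\{2,N\},\qquad 0<\alpha<\tfrac{4-2b}{N}.
\end{equation}
These are the powers for which scaling leaves room for data below $L^2$. Guzm\'an \cite{Gu} proved that \eqref{INLS} is then globally well-posed in $L^2$. Campos, Correia and Farah \cite[Theorem 1.1]{CCF} proved local well-posedness in $H^s$ for $0\le s<\min\{N,N/2+1\}-b$, assuming $s<\alpha+1$ when $\alpha$ is not an even integer. For $N=1$ and even $\alpha$, Bai, Campos and Ning \cite{BCN} recently reached regularities just below $5/2-b$. Our purpose is to replace the lower bound $s\ge0$ in the theorem of \cite{CCF} by the optimal one.

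Less is known for $s<0$. Small critical data that are radial, or have angular regularity, were treated for this and related equations by Hidano \cite{Hi}, Cho, Hwang and Ozawa \cite{CHO}, and Kinoshita \cite{Ki}. Kim, Lee and Seo \cite{KLS} used weighted Strichartz estimates to handle general data at a negative critical regularity, for a restricted set of exponents. Their paper concerns the inhomogeneous Hartree equation, but we recall an earlier version treating \eqref{INLS}, so some cases of Theorem \ref{Hom} below should be regarded as known. Bhimani, Dhingra and Sohani \cite{BDS} studied $N=1$, $b\le1/4$ in Fourier--Lebesgue and modulation spaces. They pointed out that scaling suggests well-posedness in $H^s$ down to the critical index.

When $b=0$, Galilean invariance prevents uniform continuity of the flow below $L^2$ (see \cite{KPV,CCT}). When $b>0$, a fast wave soon leaves the region where the nonlinearity is strong, and this moves the Galilean obstruction to a negative index. A third obstruction then appears: fast waves can resonate and produce a slow one. We show that these two effects and scaling determine the threshold.

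\subsection{Statement of the results}
The scaling, Galilean and high-to-low indices are
$$
s_c=\frac N2-\frac{2-b}{\alpha},\qquad s_g=-\frac b\alpha,\qquad
s_h=-\frac1{\alpha+1}\min\Big\{\frac{\alpha+1}2,\ b+\frac\alpha2,\ m_N\Big\},
$$
where $m_N=1$ for $N\ne2$ and $m_2=\min\{1,2-b\}$. We set
$$s_*=\max\{s_c,s_g,s_h\}.$$
The behaviour at $s=s_h$ depends on the condition
\begin{equation}\label{E}\tag{E}
\big(\alpha\le1\text{ and }b=\tfrac12\big)\qquad\text{or}\qquad\big(N=2\text{ and }2-b\le\tfrac{\alpha+1}2\big).
\end{equation}
The class $X^s\subset C_tH^s$ is defined in Section \ref{Pre}.

\begin{theorem}[Well-posedness in $H^s$]\label{Inh}
Let $s_*\le s<0$. If $s=s_h$, assume also that $s_h>s_c$ and that \eqref{E} fails. For every $u_0\in H^s$ there are $T>0$ and a unique solution $u\in X^s([0,T])$ of \eqref{INLS}.
\begin{itemize}
\item[(a)] (Subcritical case) If $s>s_c$, one can take $T\sim\min\{1,\|u_0\|_{H^s}^{-2/(s-s_c)}\}$.
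\item[(b)] (Critical case) If $s=s_c$, then $T=T(u_0)$, and one can take $T=1$ for small data.
\end{itemize}
In both cases the flow is Lipschitz from a neighbourhood of $u_0$ in $H^s$ to $C([0,T],H^s)$, and it agrees with the $L^2$ flow on $L^2$ data.
\end{theorem}

The Duhamel term of $u$ is defined as the limit of the Duhamel terms of its frequency truncations. Unless $N=1$ and $1<\alpha\le2$, we show that $|x|^{-b}|u|^{\alpha+1}$ is locally integrable, so this is the usual notion of solution.

\begin{theorem}[Well-posedness in $\dot H^{s_c}$]\label{Hom}
Suppose that $s_c\ge s_g$ and $s_c>s_h$. If $\|u_0\|_{\dot H^{s_c}}$ is small enough, the solution is global, belongs to $C\cap L^\infty(\R,\dot H^{s_c})$, and scatters in $\dot H^{s_c}$.
\end{theorem}

The next result shows that $s_*$ is optimal.

\begin{theorem}[Ill-posedness]\label{Ill}
Suppose that $s<s_*$, or that $s=s_h$ and \eqref{E} holds. For all $r,T>0$, the $L^2$ flow is not uniformly continuous from $\{u_0\in L^2:\|u_0\|_{H^s}\le r\}$, with the $H^s$ distance, to $C([0,T],H^s)$. It is discontinuous at the origin if $s<s_h$ and $\alpha\ne2$, and also if $s=s_h$ and \eqref{E} holds.
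\end{theorem}

\begin{re}
For the cubic equation on the line, Lipschitz well-posedness at $s<0$ holds if and only if $s\ge-\frac12\min\{b,1-b\}$. For $N\ge3$,
$$s_*=\max\Big\{s_c,\ -\frac b\alpha,\ -\frac12,\ -\frac{2b+\alpha}{2\alpha+2}\Big\}.$$
\end{re}

\begin{re}
Among all negative $s$, the theorems leave one case open: $s=s_c=s_h\ge s_g$, with \eqref{E} false. This is a single value of $s$, and it occurs only when $(\alpha,b)$ lies on finitely many curves. For $s_h\le s<s_*$ we disprove uniform continuity, but we do not exclude a merely continuous flow.
\end{re}

The proofs use the spaces of bounded variation of Koch and Tataru \cite{KoT,HHK} and lateral norms, as in \cite{BIKT}. Candy's bilinear restriction theorem \cite{Ca} is needed only at endpoints. The ill-posedness proof adapts the phase decoherence of \cite{KPV,CCT} and the high-to-low transfer of \cite{BT,CDS}.

Section \ref{Pre} contains the linear, bilinear and nonlinear estimates. Theorems \ref{Inh} and \ref{Hom} are proved in Section \ref{Well}, and Theorem \ref{Ill} in Section \ref{Illsec}.

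\section{Preliminaries}\label{Pre}

\subsection{Notation}
We write $p=\alpha+1$, $\sigma=-s$, $F(z)=|z|^\alpha z$, and
$$\mathcal IG(t)=\int_0^te^{i(t-t')\Delta}G(t')\,dt',\qquad \mathcal D(u)=\mathcal I(|x|^{-b}F(u)).$$
In this section time integrals are over $I=[0,1]$ unless stated otherwise. Frequencies $\lambda,\nu,\kappa$ belong to $\{1,2,4,\dots\}$, and $P_\lambda$ are the inhomogeneous Littlewood--Paley projections. For $\lambda>1$ their symbols are supported in $\lambda/2\le|\xi|\le2\lambda$. We write $u_\lambda=P_\lambda u$, and $\lambda\gg\nu$ means $\lambda\ge C_0\nu$ for a large dimensional constant $C_0$.

For $R\in2^{\mathbb Z}$, let $B_R=\{|x|\le R\}$, $\mathcal A_R=B_R\setminus B_{R/2}$ and
$$\tau_\lambda=\min\{1,R/\lambda\}.$$
We set $[y]=\max\{y,1/y\}$ for $y>0$. In this section $\delta>0$ is a small exponent that may change from line to line. The condition $s\ge\max\{s_c,s_g\}$ reads
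\begin{equation}\label{AE}
\delta_A:=b-\alpha\sigma\ge0,\qquad \delta_E:=2-b-\tfrac{N\alpha}2-\alpha\sigma\ge0.
\end{equation}
Adding the two inequalities gives $\alpha\sigma\le1-N\alpha/4$.

\subsection{Linear estimates}
For $1<q<2$, let $X^s_q$ consist of the continuous $H^s$-valued functions with finite norm
$$\|u\|_{L^\infty_tH^s}+\sup_{t_0<\dots<t_n}\Big(\sum_j\|e^{-it_j\Delta}u(t_j)-e^{-it_{j-1}\Delta}u(t_{j-1})\|_{H^s}^q\Big)^{1/q},$$
and let $X^s=\bigcup_{q<2}X^s_q$.

For $2\le c\le\infty$, a \emph{$c$-atom} in $H^s$ is a function $v=\sum_J\one_J(t)\U g_J$, where $\{J\}$ is a finite partition of $I$ into intervals and the sequence $\|g_J\|_{H^s}$ has $\ell^c$ norm at most $1$. The space $U^2(H^s)$ consists of the $\ell^1$ combinations of $2$-atoms. By \cite[Section 2]{HHK},
$$X^s_q\hookrightarrow U^2(H^s)\qquad(q<2).$$
On atoms one checks that $\sum_\lambda\lambda^{2s}\|u_\lambda\|^2_{U^2(L^2)}\ls\|u\|_{U^2(H^s)}^2$ and that $P_{\le K}u\to u$ in $U^2(H^s)$.

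We use two transference rules. First, a bound for free waves in a seminorm that is monotone in $|v|$ extends to $U^2$ (compare \cite[Corollary 1.6]{Ca}). Indeed, Khintchine's inequality gives $|v|\ls\mathbb E|\U\sum_J\pm g_J|$ for an atom. Second, by summing over $J$, bounds in weighted $L^r_{t,x}$ or in $L^\infty_xL^r_t$ extend to $c$-atoms when $c\le r$. In the same way, bilinear $L^2_{t,x}$ bounds extend to $U^2$.

Let $u=\U f$. If $\hat f$ is supported in a cone $\xi\cdot e\gtrsim|\xi|$ and $x=(x_e,x')$, Plancherel's theorem in $(t,x')$ gives the local smoothing estimate
\begin{equation}\label{lat}
\|u\|_{L^\infty_{x_e}L^2_{t,x'}}\ls\|f\|_{\dot H^{-1/2}}.
\end{equation}
Consequently, for every $f$,
\begin{equation}\label{LS}
\|u\|_{L^2(\R\times B_R)}\ls R^{1/2}\|f\|_{\dot H^{-1/2}}.
\end{equation}
If $\|f\|_2\le1$, then
\begin{align}
\int_I\int_{B_R}|u_\lambda|^{2+a}&\ls\tau_\lambda^{1-Na/4},&&0\le a\le4/N,\label{loc}\\
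\|u_\lambda\|_{L^\infty_xL^r_t}&\ls\lambda^{N/2-2/r},&&2\le r\le\infty.\label{trace}
\end{align}
The first bound interpolates \eqref{LS} with the $L^{2+4/N}$ Strichartz estimate. The second is Bernstein's inequality for $r=\infty$. For $r=2$ it follows from polar coordinates and Plancherel's theorem in $t$. When $\lambda=1$, use Bernstein's inequality and $|I|=1$ in place of these $L^2_t$ arguments.

We also recall that, for a smooth multiplier $m$ supported in $|\xi|\sim1$, stationary phase bounds the kernel of $\U m(D)$ by
\begin{equation}\label{ker}
|K(t,x)|\ls\langle x\rangle^{-N/2}.
\end{equation}

\begin{lem}\label{WS}
If \eqref{AE} holds, then $\iint|x|^{-b}|\U P_\lambda f|^{\alpha+2}\ls\lambda^{-\alpha\sigma}\|f\|_2^{\alpha+2}$.
\end{lem}

\begin{proof}
Normalize $\|f\|_2=1$. By \eqref{trace}, the region $|x|\le1/\lambda$ contributes $O(\lambda^{\alpha s_c})$. By \eqref{loc}, the rest contributes
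$$\sum_{R\ge1/\lambda}R^{-b}\tau_\lambda^{1-N\alpha/4}\ls\lambda^{\alpha s_c}+\lambda^{-b},$$
unless $b=1-N\alpha/4$ and $\lambda>1$.

In that case rescale the frequency to $1$. Put $k=\alpha+2$ and $T_R=R^{-b/k}\one_{\mathcal A_R}\U m(D)$ for $R\ge1$. By \eqref{LS} and Strichartz, the operators $T_R:L^2\to L^k(\R^{1+N})$ are uniformly bounded. Let $R'\le R/8$. Without the weights, $T_RT_{R'}^*$ has norm $O((RR')^{1/2})$ on $L^2$, and norm $O(R^{-N/2})$ from $L^1$ to $L^\infty$ by \eqref{ker}. Interpolation gives
$$\|T_RT_{R'}^*\|_{L^{k'}\to L^k}\ls(R'/R)^{N\alpha/(4k)}.$$
By Schur's test, $\sum_R\|T_Rf\|_k^2\ls\|f\|_2^2$. Scaling back gives the bound $\lambda^{\alpha s_c}$.
\end{proof}

\subsection{Bilinear estimates}
Let $u=\U f$ and $v=\U P_\nu g$, where $\|g\|_2\le1$ and $\hat f$ is supported at frequencies $\gg\nu$. In this subsection $t$ ranges over $\R$. We use three known estimates.

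The first is Bourgain's estimate \cite{Bo} (see \cite{KV} for general $N$), summed over the frequencies of $u$ by orthogonality:
\begin{equation}\label{Bour}
\|uv\|_{L^2_{t,x}}^2\ls\nu^{N-1}\|f\|_{\dot H^{-1/2}}^2 .
\end{equation}
The second is \cite[Theorem 1.2]{Ca} for Schr\"odinger phases. If $N\ge2$, $\lambda\gg\nu$ and $\frac{N+3}{N+1}<r\le2$, then
\begin{equation}\label{Candy}
\|u_\lambda v\|_{L^r_{t,x}}\ls\nu^{N+1-(N+3)/r}\lambda^{1/r-1}\|f\|_2 .
\end{equation}
For $N=1$ and $r=2$ this is \eqref{Bour}. The third is due to Ozawa and Tsutsumi \cite{OT}. For $N=1$ and arbitrary $f_1,f_2\in L^2$,
\begin{equation}\label{OT}
\big\||\partial_x|^{1/2}\big(\U f_1\,\overline{\U f_2}\big)\big\|_{L^2_{t,x}}\ls\|f_1\|_2\|f_2\|_2 .
\end{equation}

\begin{lem}\label{K}
If $N\ge2$ and $\lambda\gg\nu$, then
\begin{align}
\iint|u|^{4/N}|v|^2&\ls\nu^{2/N}\|f\|_{\dot H^{-1/2}}^{4/N},\label{K1}\\
\iint|u_\lambda|^2|v|^{4/N}&\ls(\nu/\lambda)^{2/N}\|f\|_2^2.\label{K2}
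\end{align}
\end{lem}

\begin{proof}
For $N=2$ both are \eqref{Bour}. Let $N\ge3$. Split $\hat f$ and $\hat g$ into finitely many narrow cones. For each pair of cones choose a unit vector $e$ with $|\xi\cdot e|\gtrsim|\xi|$ on both.

Regard $x_e$ as the evolution variable. At unit frequency, \eqref{lat} and \eqref{ker} are the energy and decay hypotheses of the Keel--Tao theorem \cite{KT}, with decay rate $N/2$. Its endpoint case is a bound in $L^2_{x_e}L^{2N/(N-2)}_{t,x'}$. After rescaling and summing over the homogeneous dyadic frequencies below $\nu$, we get
$$\|v\|_{L^2_{x_e}L^{2N/(N-2)}_{t,x'}}\ls\nu^{1/N}.$$
H\"older's inequality and \eqref{lat} give \eqref{K1}.

For \eqref{K2}, rescale to $\nu=1$. Choose $\Psi\in L^1$ with $\Psi\gtrsim\langle x\rangle^{-N-1}$ and $\hat\Psi$ compactly supported. Since $v$ is band-limited, $|v|^{4/N}\ls W:=\Psi*|v|^{4/N}$. This follows from Nikol'skii's inequality $\|h\|_\infty\ls\|h\|_{4/N}$, applied to $v$ times translates of a band-limited bump.

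Split $u_\lambda=\sum_ju^j$ into unit frequency cubes. Since $W\ge0$ is band-limited,
$$\iint|u_\lambda|^2W\ls\sum_j\iint|u^j|^2W.$$
A Galilean transformation moves $u^j$ to frequency $O(1)$ and $v$ to frequency $\sim\lambda$. Apply \eqref{K1}, with the roles reversed, to $u^j$ and each translate of $v$. The $j$-th term is then $O(\lambda^{-2/N}\|u^j(0)\|_2^2)$, and we sum in $j$.
\end{proof}

\subsection{Nonlinear estimates}
We first bound one dyadic interaction.

\begin{lem}\label{dy}
Let $\lambda\gg\nu$, $u=\U P_\lambda f$ and $v=\U P_\nu g$, with $\|f\|_2,\|g\|_2\le1$. For $0<\alpha<4/N$ put $G_\alpha=\int_I\int_{B_R}|u|^{1+\alpha}|v|$.
\begin{itemize}
\item[(a)] If $\alpha\le1$, then $G_\alpha\ls G^*$, where
$$
G^*=\begin{cases}
(\nu/\lambda)^{\alpha/2}\,\tau_\lambda^{1/2}\tau_\nu^{1/2-N\alpha/4},&R\ge1/\nu,\ N\alpha\le2,\\
(\nu/\lambda)^{\alpha/2}\min\{\tau_\lambda^{1/2}\nu^{N\alpha/2-1},\ \tau_\lambda^{1-N\alpha/4}\},&R\ge1/\nu,\ N\alpha\ge2,\\
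\nu^{N/2-1+\alpha}R^{N(1-\alpha)/2}\min\{R/\lambda,\ R^N\lambda^{N-2}\}^{p/2},&R\le1/\nu.
\end{cases}
$$
If $\lambda\ge\max\{R\nu^2,1/R\}$, the same bound holds for $u=\U P_{\ge\lambda}f$ with $\|f\|_{H^{-1/2}}\le\lambda^{-1/2}$.
\item[(b)] One has $G_\alpha\ls(\nu/\lambda)^\gamma\tau_\lambda^{1-N\alpha/4}$, with $\gamma=\frac12$ if $N\ge2$ and $\alpha>1$, and with $\gamma=\frac{4-\alpha}8$ if $N=1$ and $\alpha>2$.
\item[(c)] If $1/\lambda\le R\le\lambda$, then $G_\alpha\ls(\lambda/\nu)^C(R\lambda)^{-\delta}\tau_\lambda^{1-N\alpha/4}$. If $\alpha<1$, then $G_\alpha\ls(\nu/\lambda)^{\alpha/2}\nu^{-\delta}$ for every $R$.
\end{itemize}
\end{lem}

\begin{proof}
Norms are taken on $I\times B_R$. By H\"older's inequality, $G_\alpha$ is log-convex in $\alpha\in[0,4/N]$.

(a) Suppose $N\alpha\le2$. For $N\ge2$, use \eqref{loc} and \eqref{K1} in
$$G_\alpha\le\|u\|_2\,\||u|^{2/N}v\|_2^{N\alpha/2}\,\|v\|_2^{1-N\alpha/2}.$$
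For $N=1$, use $G_\alpha\le\|u\|_2\|uv\|_2^\alpha\|v\|_2^{1-\alpha}$, together with \eqref{Bour} and $\tau_\nu\ge\nu^{-2}$.

Suppose $N\alpha\ge2$. The first entry of the minimum comes from $G_\alpha\le\|u\|_2\||u|^\alpha v\|_2$ and interpolation between \eqref{K1} and \eqref{Bour}. For the second, write
$$|u|^{1+\alpha}|v|=(|u|^2)^{1-N\alpha/4}\,(|u|^{4/N}|v|^2)^{\theta_1}\,(|u|^2|v|^{4/N})^{\theta_2},$$
where $\theta_1+\theta_2=N\alpha/4$ and $2\theta_1+4\theta_2/N=1$. Nonnegative $\theta_1,\theta_2$ exist because $\alpha\le1\le N\alpha/2$. Lemma \ref{K} gives, for every $R$,
\begin{equation}\label{ABE}
G_\alpha\ls(\nu/\lambda)^{\alpha/2}\tau_\lambda^{1-N\alpha/4},\qquad 2/N\le\alpha\le\min\{1,4/N\}.
\end{equation}

For $R\le1/\nu$, use $G_\alpha\le\|u\|_2^p\|v\|_{2/(1-\alpha)}$, \eqref{LS} and \eqref{trace}. If $\lambda\ge\max\{R\nu^2,1/R\}$, the bound $G^*$ involves $u$ only through \eqref{LS}, \eqref{Bour} and \eqref{K1}. This proves the last assertion of (a).

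(b) For $N=2,3$, interpolate \eqref{ABE} at $\alpha=1$ with
$$G_{4/N}\le\Big(\iint|u|^2|v|^{4/N}\Big)^{N/4}\Big(\iint|u|^{2+4/N}\Big)^{1-N/4}\ls(\nu/\lambda)^{1/2}.$$
For $N=1$ we have $\|uv\|_2^2\ls\min\{1/\lambda,\nu\tau_\lambda\}$. Hence $G_2\le\|u\|_4^2\|uv\|_2\ls(\nu/\lambda)^{1/4}\tau_\lambda^{1/2}$. Interpolate with $G_4\ls1$.

(c) Take $\alpha_1\in(\frac4{N+3},\frac4{N+2})$ if $N\ge2$, and $\alpha_1=1$ if $N=1$. Put $1/r=1-\alpha_1/2$ and $\delta_1=1-(N+2)\alpha_1/4>0$. By \eqref{Candy},
$$G_{\alpha_1}\le\|u\|_2^{\alpha_1}\|uv\|_r\ls(\nu/\lambda)^{\alpha_1/2}\tau_\lambda^{\alpha_1/2}\nu^{-2\delta_1}
=(\nu/\lambda)^{\alpha_1/2}\tau_\lambda^{1-N\alpha_1/4}(\nu^2\tau_\lambda)^{-\delta_1}.$$
For the first claim, interpolate with $G_0\ls(\lambda/\nu)^{1/2}\tau_\lambda$ or with $G_{4/N}\ls1$. For the second, interpolate with $G_0\ls1$ or with \eqref{ABE} at $\alpha=\min\{1,4/N\}$.
\end{proof}

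For the rest of this section we assume the hypotheses of Theorem \ref{Inh}. In particular, $\sigma\le1/2$.

\begin{lem}\label{pos}
Exclude the case $N=1$, $1<\alpha\le2$. There is $c>2$ such that, for every $c$-atom $v$ in $H^\sigma$,
$$\iint|x|^{-b}|u|^p|v|\ls\|u\|_{U^2(H^s)}^p.$$
\end{lem}

\begin{proof}
By transference we may take $u=\U f$ with $\|f\|_{H^s}\le1$. Write
$$u_\lambda=\lambda^\sigma\U P_\lambda f^\lambda,\qquad v_\nu=\nu^{-\sigma}\sum_J\one_J\U P_\nu g_J^\nu.$$
Here $a_\lambda=\|f^\lambda\|_2$ is bounded in $\ell^2$, and $\beta_\nu=(\sum_J\|g^\nu_J\|_2^c)^{1/c}$ is bounded in $\ell^c$. We take $c\le\alpha+2$ close to $2$, so that $p/2+1/c\ge1$. Lemma \ref{WS} and H\"older's inequality give
\begin{equation}\label{low}
\iint|x|^{-b}|u_\lambda|^p|v_\nu|\ls(\lambda/\nu)^{2p\sigma/(\alpha+2)}a_\lambda^p\beta_\nu .
\end{equation}
Minkowski's inequality in $L^p(|x|^{-b}|v_\nu|\,dx\,dt)$, followed by Young's and H\"older's inequalities for sequences, sums the terms in which $\lambda\gg\nu$ fails.

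For $\lambda\gg\nu$, let $\Gamma_c=\Gamma_c(\lambda,\nu,R)$ be the best constant in
$$\int_I\int_{\mathcal A_R}|x|^{-b}|u_\lambda|^p|v_\nu|\le\Gamma_c\,a_\lambda^p\beta_\nu,$$
over arbitrary $f^\lambda,g^\nu_J\in L^2$. For fixed $u$ and a fixed partition, the best constant is the $\ell^{c'}$ norm of a sequence indexed by $J$. We may therefore interpolate bounds for $\Gamma_c$ in $1/c$. By transference, $\Gamma_2$ is controlled by Lemma \ref{dy}.

\smallskip
\noindent\textit{Step 1. The dyadic bound for $\alpha\le1$.}
We have $\Gamma_2\ls Q:=\lambda^{p\sigma}\nu^{-\sigma}R^{-b}G^*$. As a function of $y=(\log\lambda,\log\nu,\log R)$, $\log Q$ is piecewise linear. Its values at seven vectors are as follows.
$$
\begin{array}{l|l}
y&-\log Q\\\hline
\mathsf A=(1,1,1)&\delta_A\\
\mathsf B=(1,0,1)&\delta_B=b+\alpha/2-p\sigma\\
\mathsf C=(1,0,0)&\delta_C=p/2-p\sigma\\
\mathsf D=(1,0,-1)&\delta_D=p+N(1-\alpha)/2-b-p\sigma\\
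\mathsf E=(1,1,-1)&\delta_E\\
\mathsf Z_+=(0,0,1)&b\\
\mathsf Z_-=(0,0,-1)&N-b
\end{array}
$$
The function $\log Q$ is linear on the cones spanned by $\mathsf{ABZ}_+$, $\mathsf{CDE}$ and $\mathsf{DEZ}_-$. It is also linear on $\mathsf{ABC}$ and $\mathsf{ACE}$ if $N\alpha\le2$, and on $\mathsf{ABE}$ and $\mathsf{BCE}$ if $N\alpha\ge2$. These cones cover $\{\lambda\ge\nu\ge1,\ R>0\}$.

By hypothesis $\delta_A,\delta_B,\delta_C,\delta_E\ge0$. Moreover $\delta_D>0$ in every dimension:
\begin{itemize}
\item for $N=1$, $\delta_D=\delta_C+1-b$;
\item for $N\ge3$, $\delta_D=\delta_E+N/2-1+\alpha-\sigma$;
\item for $N=2$, $\delta_D=2-b-p\sigma$, and equality to zero would force $s=s_h$ and \eqref{E}.
\end{itemize}
Writing $y$ as a nonnegative combination of the generators of its cone, we obtain
\begin{equation}\label{cone}
Q\le e^{-\delta\operatorname{dist}(y,\mathcal C)},
\end{equation}
where $\mathcal C$ is the cone spanned by the vectors in the table at which $\log Q$ vanishes.

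If $s>s_h$, then $\delta_B,\delta_C>0$. If $s=s_h$, then $\delta_E>0$, and exactly one of $\delta_B,\delta_C$ vanishes because $b\ne1/2$.

\smallskip
\noindent\textit{Step 2. The cases $\alpha>1$ or $s>s_h$.}
We claim that
\begin{equation}\label{dec}
\Gamma_2\ls(\nu/\lambda)^\delta\big([R\lambda]^{-\delta}+[R/\lambda]^{-\delta}\big).
\end{equation}
If $\alpha>1$, then $\sigma\le1/\alpha-N/4$, which is less than the exponent $\gamma$ of Lemma \ref{dy}(b). That lemma gives
$$\Gamma_2\ls(\nu/\lambda)^{\gamma-\sigma}\lambda^{\alpha\sigma}R^{-b}\tau_\lambda^{1-N\alpha/4}.$$
For $R\le1/\lambda$, \eqref{trace} gives $\Gamma_2\ls(\nu/\lambda)^{N/2-\sigma}(R\lambda)^{N-b}$. If $\alpha\le1$, we have \eqref{cone} with $\mathcal C$ contained in the cone $\mathsf{AE}$.

These bounds prove \eqref{dec} unless $\delta_A=\delta_E=0$ and $1/\lambda\le R\le\lambda$. In that case they give $\Gamma_2\ls(\nu/\lambda)^\delta$, while Lemma \ref{dy}(c) gives $\Gamma_2\ls(\lambda/\nu)^C(R\lambda)^{-\delta}$. A suitable geometric mean proves \eqref{dec}.

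By the proof of \eqref{low}, $\Gamma_{\alpha+2}\ls(\lambda/\nu)^C$. Hence \eqref{dec} persists for $c$ close to $2$, with a smaller $\delta$. Thus $\sum_R\Gamma_c\ls(\nu/\lambda)^\delta$, and we sum as after \eqref{low}.

\smallskip
\noindent\textit{Step 3. The case $\alpha\le1$, $\delta_B=0$.}
Here $b<1/2$, and $\delta_A\ge0$ gives $\alpha/2\le\sigma<1/2$. In particular $\alpha<1$. By \eqref{cone}, $\Gamma_2\ls[R/\lambda]^{-\delta}$. By Lemma \ref{dy}(c), $\Gamma_2\ls(\lambda/R)^b\nu^{-\delta}$.

For normalized free waves and an interval $J$, \eqref{Bour} gives
$$\int_J\int|u|^p|v|\le\|u\|_2\|v\|_2^{1-\alpha}\|uv\|_2^\alpha\ls|J|^{1-\alpha/2}\nu^C\lambda^{-\alpha/2},$$
with norms on $J\times\R^N$. Hence $\Gamma_{2/\alpha}\ls(\lambda/R)^b\nu^C$. Interpolation yields $\Gamma_c\ls(\nu[R/\lambda])^{-\delta}$ for $c$ close to $2$. Therefore
\begin{equation}\label{Bsum}
\int_I\int_{\mathcal A_R}|x|^{-b}|u_{\gg\nu}|^p|v_\nu|\ls\nu^{-\delta}\tilde a_R^{\,p}\beta_\nu,\qquad
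\tilde a_R=\sum_\lambda[R/\lambda]^{-\delta/p}a_\lambda .
\end{equation}
The sequence $\tilde a_R$ is bounded in $\ell^2$, and $\tilde a_R\ls R^{\delta/p}$ for $R\le1$. So the terms with $R\le C\nu$ have sum $O(\nu^{-\delta}\log2\nu)$.

For $R>C\nu$, multiply each $g_J^\nu$ by the indicator of $\{R/8<|x|\le8R\}$. The kernel of $\U P_\nu$ decays rapidly for $|x|\gg\nu$ and $t\in I$. Hence this changes $v_\nu$ by $O(R^{-M})$ on $I\times\mathcal A_R$, for any $M$. By \eqref{LS}, the error contributes $O(R^{-1})$.

In \eqref{Bsum}, $\beta_\nu$ is now replaced by numbers $\beta_{\nu,R}$ that are bounded in $\ell^c_R$. Since $p/2+1/c\ge1$, the sum over $R>C\nu$ is $O(\nu^{-\delta})$. Finally we sum in $\nu$.

\smallskip
\noindent\textit{Step 4. The case $\alpha\le1$, $\delta_C=0$.}
Now $\sigma=1/2$ and $b>1/2$, so $\mathcal C$ is the ray through $\mathsf C$. With $H=\nu[R]$, \eqref{cone} gives $Q\ls H^{-\delta}$. There are $O(\log2H)$ frequencies $\lambda<C_0H^2$. All higher frequencies are treated together by the last assertion of Lemma \ref{dy}(a). Thus
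$$\int_I\int_{\mathcal A_R}|x|^{-b}|u_{\gg\nu}|^p|v_\nu|\ls H^{-\delta}\qquad\text{when }c=2.$$
When $c=\infty$, Bernstein's inequality and \eqref{LS} bound the same integral by $H^C$. Interpolate and sum in $\nu$ and $R$.
\end{proof}

In the remaining case we do not estimate $|u|^p$ itself, and we use gauge invariance instead. Put $\mathcal G(z,w)=\partial_\theta F(z+\theta w)|_{\theta=0}$, where $\theta$ is real.

\begin{lem}\label{oned}
Let $N=1$ and $1<\alpha\le2$. There is $c>2$ with the following property. If $z,w$ lie in the unit ball of $U^2(H^s)$, $v$ is a $c$-atom in $H^\sigma$, and all three have bounded frequency support, then
$$\Big|\iint|x|^{-b}\mathcal G(z,w)\bar v\Big|\ls1.$$
\end{lem}

\begin{proof}
We have $\sigma\le1/p<1/2$, and $p\sigma=1$ implies $\delta_E>0$. We take $c\le\alpha+2$ close to $2$.

\smallskip
\noindent\textit{Step 1. Decomposition.}
For $Z=(z,w)\in\mathbb C^2$, write $\mathcal G(Z)=\Phi(Z)\cdot Z$, where $\Phi(Z)=\mathcal G(Z)\bar Z/|Z|^2$. The function $\Phi$ is $C^1$, homogeneous of degree $\alpha$, and invariant under $Z\mapsto e^{i\theta}Z$. Hence
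\begin{equation}\label{Phi}
|\Phi(Z)-\Phi(Z')|\ls(|Z|+|Z'|)^{\alpha-1}\min_\theta|Z-e^{i\theta}Z'|
\ls|Z\otimes\bar Z-Z'\otimes\bar Z'|^{\alpha-1}(|Z|+|Z'|)^{2-\alpha}.
\end{equation}
For the second inequality we used $\alpha\le2$ and the elementary bound
$$(|Z|^2+|Z'|^2)\min_\theta|Z-e^{i\theta}Z'|^2\le2|Z\otimes\bar Z-Z'\otimes\bar Z'|^2.$$

Now let $Z=Z(t,x)$. For small $\epsilon_1>0$, define
$$\tilde Z_\lambda=\sum_{[\kappa/\lambda]\le4}Z_\kappa,\qquad M_\lambda=\sum_{[\kappa/\lambda]\le4}|Z_\kappa|,\qquad
Y_\lambda=|Z_\lambda|\sum_{[\kappa/\lambda]>4}[\kappa/\lambda]^{\epsilon_1}|Z_\kappa|.$$
We claim that
\begin{equation}\label{decomp}
\mathcal G(Z)=\sum_\lambda\Phi(\tilde Z_\lambda)\cdot Z_\lambda+O\Big(\sum_\lambda Y_\lambda^{\alpha-1}M_\lambda^{3-\alpha}\Big).
\end{equation}
Let $\epsilon=(\alpha-1)\epsilon_1/3$. The quantity $d=|Z-\tilde Z_\lambda|$ satisfies $d\ls\max_{[\kappa/\lambda]>4}[\kappa/\lambda]^\epsilon|Z_\kappa|$. Thus
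\begin{align*}
|\Phi(Z)-\Phi(\tilde Z_\lambda)||Z_\lambda|&\ls(d|Z_\lambda|)^{\alpha-1}(d+M_\lambda)^{3-\alpha}\\
&\ls\sum_{[\kappa/\lambda]>4}[\kappa/\lambda]^{2\epsilon}(|Z_\kappa||Z_\lambda|)^{\alpha-1}(M_\kappa^{3-\alpha}+M_\lambda^{3-\alpha}).
\end{align*}
Summing in $\lambda$ and using the symmetry in $\kappa,\lambda$ proves \eqref{decomp}.

Put $a_\lambda=\sum_{[\kappa/\lambda]\le4}\kappa^{-\sigma}\|Z_\kappa\|_{U^2(L^2)}$, so that $\sum a_\lambda^2\ls1$. If $\epsilon_1<\min\{\sigma,\frac12-\sigma\}$, then \eqref{OT} and \eqref{trace} give
\begin{equation}\label{Y}
\|Y_\lambda\|_{L^2_{t,x}}\ls\lambda^{2\sigma-1/2}a_\lambda,\qquad
\|Y_\lambda+M_\lambda^2\|_{L^\infty_xL^2_t}\ls\lambda^{2\sigma}a_\lambda .
\end{equation}
It suffices to show that the $\lambda$-th terms of \eqref{decomp}, tested against $|x|^{-b}v_\nu$ and summed in $\nu$, are $O(a_\lambda^2)$. We shall repeatedly use
\begin{equation}\label{Hol}
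\int Y^{\alpha-1}M^{3-\alpha}|v|\le\|Y\|_2^{\alpha-1}\|M\|_2^{2-\alpha}\|Mv\|_2 .
\end{equation}
Decompose $|x|^{-b}$ smoothly into a part supported in $|x|\le2/\lambda$ and parts $\omega_R\ge0$ supported in $R/2\le|x|\le2R$, with $R\ge2/\lambda$.

\smallskip
\noindent\textit{Step 2. The region $|x|\le2/\lambda$.}
Apply \eqref{Hol} in $t$ for each $x$, with $Y=Y_\lambda+M_\lambda^2$. By \eqref{trace},
$$\|M_\lambda v_\nu\|_{L^\infty_xL^2_t}\ls a_\lambda(\lambda/\nu)^\sigma\min\{1,(\nu/\lambda)^{1/2}\}.$$
With \eqref{Y}, the contribution is $O(a_\lambda^2\lambda^{-\delta_E}[\lambda/\nu]^{-\delta})$.

\smallskip
\noindent\textit{Step 3. The terms for which $\lambda\gg\nu$ fails.}
The main term of \eqref{decomp} is bounded by $M_\lambda^p$, and is handled as in \eqref{low}. For the remainder, use \eqref{Hol}, \eqref{Y}, $\|M_\lambda v_\nu\|_2\le\|M_\lambda\|_4\|v_\nu\|_4$ and \eqref{loc}. The weight $\omega_R$ contributes at most a constant times
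$$a_\lambda^2(\lambda/\nu)^\sigma\cdot\lambda^{\alpha\sigma-(\alpha-1)/2}R^{-b}\tau_\lambda^{5/4-\alpha/2}.$$
The last factor equals $\lambda^{-\delta_E}$ at $R=1/\lambda$ and $\lambda^{-\delta_A-(\alpha-1)/2}$ at $R=\lambda$. It is a power of $R$ in between and decays like $R^{-b}$ afterwards. Its sum over $R$ is therefore bounded.

\smallskip
\noindent\textit{Step 4. The terms with $\lambda\gg\nu$ and $R\ge2/\lambda$.}
Put $h=\nu\min\{R,\lambda\}$, and let $\partial^\pm\phi=\phi(\cdot\pm1/\lambda)-\phi$. The symbol of $\partial^+$ is bounded away from zero on $\lambda/2\le|\xi|\le2\lambda$. Hence $Z_\lambda=\partial^+Z'$, where $Z'$ has the same frequency support and size as $Z_\lambda$.

In the main term, move this difference onto $\omega_R\Phi(\tilde Z_\lambda)\bar v_\nu$. When it falls on $\Phi$, use \eqref{Phi}. When it falls on $\omega_R$ or $v_\nu$, we gain a factor $\eta=(R\lambda)^{-1}+\nu/\lambda\le1$, and we use $\eta M^p\le(\eta M^2)^{\alpha-1}M^{3-\alpha}$.

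Both terms of \eqref{decomp} are thus controlled by $R^{-b}$ times integrals of the form \eqref{Hol} over $I\times B_{3R}$, with
\begin{gather*}
M=M_\lambda+M_\lambda(\cdot-1/\lambda)+|Z'|,\\
Y=Y_\lambda+|\partial^-(\tilde Z_\lambda\otimes\overline{\tilde Z_\lambda})|+\eta M^2.
\end{gather*}
The last factor in these integrals is $v_\nu$, a translate of it, or $(\lambda/\nu)\partial^-v_\nu$. Each of these is $O(\nu^{-\sigma})$ times a $c$-atom in $L^2$ at frequency $\nu$. By \eqref{Y}, \eqref{OT} and \eqref{loc},
$$\|Y\|_2\ls\lambda^{2\sigma-1/2}\langle h\rangle^{1/4}a_\lambda,\qquad\|M\|_2\ls\lambda^\sigma\tau_\lambda^{1/2}a_\lambda.$$

Let $d_J$ be the supremum of $\|M\U g\|_{L^2(J\times B_{3R})}$ over $L^2$-normalized $g$ at frequency $\nu$. By \eqref{Bour}, $d_J\ls\lambda^{\sigma-1/2}a_\lambda$. By Bernstein's inequality, $\sum_Jd_J^2\ls\nu\|M\|_2^2\ls\lambda^{2\sigma-1}ha_\lambda^2$. H\"older's inequality in $J$ then gives
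$$\|Mv_\nu\|_2\ls\lambda^{\sigma-1/2}\nu^{-\sigma}\min\{h^{1/2},h^{1/2-1/c}\}a_\lambda.$$
The contribution of $\omega_R$ is therefore $O(a_\lambda^2Q_1)$, where
$$Q_1=\lambda^{p\sigma-\alpha/2}\nu^{-\sigma}R^{-b}\tau_\lambda^{1-\alpha/2}\min\{h^{1/2},h^\theta\},\qquad\theta=\tfrac{\alpha-1}4+\tfrac12-\tfrac1c.$$
The function $\log Q_1$ is linear on the cones $\mathsf{ABZ}_+$, $\mathsf{ABCE}$ and $\mathsf{CDE}$. At $\mathsf A,\mathsf B,\mathsf D,\mathsf Z_+$ its values are at most
$$2\theta-\tfrac\alpha2,\qquad\sigma+\theta-\tfrac\alpha2,\qquad\sigma-\tfrac12,\qquad-b,$$
respectively. These are negative for $c$ close to $2$. At $\mathsf C$ and $\mathsf E$ the values are $p\sigma-1\le0$ and $-\delta_E\le0$, and they do not both vanish. As in \eqref{cone}, $Q_1$ decays exponentially away from a single ray. Thus $\sum_{\nu,R}Q_1\ls1$, uniformly in $\lambda$.
\end{proof}

\begin{lem}\label{Duh}
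There is $q<2$ such that $u\mapsto\lim_{K\to\infty}\mathcal D(P_{\le K}u)$ defines a map $\mathcal D:U^2(H^s)\to X^s_q$, and
$$\|\mathcal D(u)-\mathcal D(\tilde u)\|_{X^s_q}\ls\big(\|u\|_{U^2(H^s)}+\|\tilde u\|_{U^2(H^s)}\big)^\alpha\|u-\tilde u\|_{U^2(H^s)}.$$
\end{lem}

\begin{proof}
Let $q=c'$, and suppose first that $u,\tilde u$ have bounded frequency support. By $\ell^q$--$\ell^c$ duality, the $X^s_q$ norm of $\mathcal IG$ is controlled by the supremum of $|\iint G\bar v|$ over $c$-atoms $v$ in $H^\sigma$.

In the setting of Lemma \ref{pos}, use $|F(u)-F(\tilde u)|\ls(|u|+|\tilde u|)^\alpha|u-\tilde u|$ and H\"older's inequality for the measure $|x|^{-b}|v|\,dx\,dt$. In the setting of Lemma \ref{oned}, use
$$F(u)-F(\tilde u)=\int_0^1\mathcal G(\tilde u+\theta(u-\tilde u),u-\tilde u)\,d\theta$$
and the separate homogeneity of $\mathcal G$ in its two variables.

Since $|x|^{-b}F(u)\in L^\infty_t(L^1+L^2)$, the function $\mathcal D(u)$ is continuous in $H^{-N}$. Finite $q$-variation gives it one-sided limits in $H^s$, so it is continuous in $H^s$. The general case follows because $P_{\le K}u\to u$ in $U^2(H^s)$.
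\end{proof}

Taking a Gaussian free wave for $v$ in Lemma \ref{pos} proves the local integrability stated after Theorem \ref{Inh}.

\section{Well-posedness}\label{Well}

We use the standard $L^2$ theory in the following form. Let $S=L^\infty_tL^2_x\cap L^{q_0}_tL^{r_0}_x$, where $(q_0,r_0)$ is admissible, $q_0>2$, and $r_0$ is finite and sufficiently close to the upper end of its range. Let $S'=L^1_tL^2_x+L^{q_0'}_tL^{r_0'}_x$. Strichartz's estimates give $\|\mathcal IG\|_S\ls\|G\|_{S'}$. Applying H\"older's inequality separately on $B_1$ and on its complement, one finds $\beta>0$ such that, for $|J|\le1$,
\begin{equation}\label{L2}
\||x|^{-b}|y|^\alpha w\|_{S'(J)}\ls|J|^\beta\|y\|_{S(J)}^\alpha\|w\|_{S(J)}
\end{equation}
(see \cite{Gu,CCF}). This also holds for $b=0$.

\subsection{Well-posedness in inhomogeneous Sobolev spaces}

\begin{proof}[Proof of Theorem \ref{Inh}]
By Lemma \ref{Duh} and $X^s_q\hookrightarrow U^2(H^s)$, the map $u\mapsto\U u_0+i\mu\mathcal D(u)$ is a contraction on a small ball of $X^s_q([0,1])$ when $\|u_0\|_{H^s}$ is small. The fixed point satisfies $\|u\|_{X^s_q}\ls\|u_0\|_{H^s}$ and is a Lipschitz function of $u_0$.

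The equation is invariant under $u^{(k)}(t,x)=k^{-(2-b)/\alpha}u(t/k^2,x/k)$, and
\begin{equation}\label{scal}
\|f^{(k)}\|_{H^s}=k^{s_c-s}\|(k^2-\Delta)^{s/2}f\|_2 .
\end{equation}
For $k\ge1$ this is at most $k^{s_c-s}\|f\|_{H^s}$. Since $s<0$, it tends to $0$ as $k\to\infty$ even when $s=s_c$, uniformly on compact sets. Choosing $k$ large gives existence on $[0,k^{-2}]$, the assertions (a) and (b), and the Lipschitz dependence.

For uniqueness, let $u,\tilde u\in X^s_{q_1}([0,T])$ be solutions with the same data, and let $q_1<q_2<2$. On $[0,1]$,
$$\|u^{(k)}\|_{X^s_{q_2}}\ls\|u^{(k)}\|_{X^s_{q_1}}^{q_1/q_2}\|u^{(k)}\|_{L^\infty_tH^s}^{1-q_1/q_2}\longrightarrow0\qquad(k\to\infty),$$
by \eqref{scal} and the compactness of $u([0,T])$ in $H^s$. The same holds for $\tilde u$. Lemma \ref{Duh} gives $u=\tilde u$ near $t=0$, and a continuation argument gives $u=\tilde u$ on $[0,T]$.

Finally, an $L^2$ solution has $|x|^{-b}F(u)\in S'$. Strichartz's estimate on subintervals then gives $u\in X^0_{q_0'}\subset X^s$. By \eqref{L2}, its Duhamel term is the limit of those of $P_{\le K}u$. It therefore coincides with the solution constructed above.
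\end{proof}

\subsection{Well-posedness in homogeneous Sobolev spaces}

\begin{proof}[Proof of Theorem \ref{Hom}]
By \eqref{scal}, $\|u_0^{(k)}\|_{H^{s_c}}\le\|u_0\|_{\dot H^{s_c}}$ for every $k>0$. So the solution exists on $[0,k^{-2}]$ for every $k$. On that interval, the supremum and the $q$-variation of $(k^2-\Delta)^{s_c/2}e^{-it\Delta}u(t)$ in $L^2$ are $O(\|u_0\|_{\dot H^{s_c}})$.

Let $k\to0$. By monotone convergence, $e^{-it\Delta}u(t)$ is bounded and has finite $q$-variation in $\dot H^{s_c}$ on $[0,\infty)$. It thus has one-sided limits everywhere, including at $+\infty$. Since it is continuous in $H^{s_c}$, it is continuous in $\dot H^{s_c}$. Negative times follow by time reversal.
\end{proof}

\section{Ill-posedness}\label{Illsec}

We compare $L^2$ solutions with explicit approximations. The first two lemmas allow $b=0$.

\begin{lem}\label{stab}
There is $\epsilon_0>0$ with the following property. Let $T\le1$, let $\ell\in C([0,T],L^2)\cap S$, and set
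$$w_1=\U\ell(0)+i\mu\mathcal D(\ell)-\ell,\qquad\eta=\|w_1\|_S.$$
Suppose that $[0,T]$ is a union of $K$ intervals, on each of which multiplication by $|x|^{-b}|\ell|^\alpha$ has norm at most $\epsilon\le\epsilon_0$ from $S$ to $S'$. If $T^\beta\eta^\alpha\le c(K)$, the solution $u$ with $u(0)=\ell(0)$ satisfies
$$\|u-\ell\|_S\ls_K\eta,\qquad\|u-\ell-w_1\|_S\ls_K(\epsilon+T^\beta\eta^\alpha)\eta.$$
\end{lem}

\begin{proof}
The difference $w=u-\ell$ satisfies $w=w_1+\mathcal IG$, with $|G|\ls|x|^{-b}(|\ell|^\alpha|w|+|w|^p)$. Absorbing the linear term on one interval after another and using \eqref{L2}, we get $\|w\|_S\ls_K\eta+T^\beta\|w\|_S^p$. A continuity argument proves the first bound. Substituting it into $\mathcal IG$ proves the second.
\end{proof}

\begin{lem}\label{deco}
There are $\phi,\psi\in C_c^\infty(\R^N)$ such that the following holds for all $0<\epsilon<1$. For large $A$, the solutions $u,\tilde u$ with data $A\phi$ and $(1+\epsilon)A\phi$ satisfy
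$$|\langle u(t_A)-\tilde u(t_A),\psi\rangle|\ge A,$$
where $t_A\to0$ as $A\to\infty$.
\end{lem}

\begin{proof}
Let $\phi=|x|^{b/\alpha}\chi$. Here $\chi\ge0$ is compactly supported away from the origin, equals $1$ on a ball, and has all its positive powers smooth. Take $\psi$ supported in that ball with $\langle\phi,\psi\rangle=1$.

Fix $\theta>0$, and put $T=\theta A^{-\alpha}$ and $\ell=A\phi\exp(i\mu A^\alpha t\chi^\alpha)$. Then $\ell$ solves \eqref{INLS} up to the error $\Delta\ell$. On $[0,T]$,
$$\|\Delta\ell\|_{L^1_tL^2_x}\ls_\theta AT,\qquad\||x|^{-b}|\ell|^\alpha\|_{L^1_tL^\infty_x}\ls\theta.$$
We claim that $w=u-\ell$ satisfies $\|w(T)\|_2\ls_\theta AT=o(A)$. If $\alpha>1$, then $AT\to0$ and Lemma \ref{stab} applies. If $\alpha\le1$, we have
$$|\operatorname{Im}((F(u)-F(\ell))\bar w)|\le\big||u|^\alpha-|\ell|^\alpha\big||\ell||w|\le|\ell|^\alpha|w|^2.$$
The claim then follows from the mass identity for $w$, valid since $w\in S$ and $(i\partial_t+\Delta)w\in S'$, and Gronwall's inequality.

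Thus $\langle u(T),\psi\rangle=A(e^{i\mu\theta}+o(1))$. Likewise, $\langle\tilde u(T),\psi\rangle=(1+\epsilon)A(e^{i\mu(1+\epsilon)^\alpha\theta}+o(1))$. Choose $\theta$ with $((1+\epsilon)^\alpha-1)\theta=\pi$, and take $t_A=T$.
\end{proof}

\begin{lem}\label{scga}
Uniform continuity fails, in the sense of Theorem \ref{Ill}, if $-N/2<s<s_c$. It also fails if $s<s_g$ and $b<\alpha$.
\end{lem}

\begin{proof}
\textit{Step 1. Scaling.} Rescale the solutions of Lemma \ref{deco}, choosing $k$ so that $k^{s_c-s}A\|\phi\|_{\dot H^s}=r/2$. Then $k\to0$ as $A\to\infty$. By \eqref{scal}, the data lie in the ball of radius $r$ of $H^s$, at distance at most $\epsilon r$ from each other. At time $k^2t_A$ the solutions are at distance $\gtrsim k^{s_c-s}A\gtrsim r$, with a constant independent of $\epsilon$.

\smallskip
\noindent\textit{Step 2. Galilean boosts.} Apply Lemma \ref{deco} with $b=0$. We obtain $v_0\in C_c^\infty$ and $t_0\le\min\{1,T\}$ such that the solutions $v,\tilde v$ of the homogeneous NLS with data $v_0,(1+\epsilon)v_0$ satisfy
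$$\|v(t_0)-\tilde v(t_0)\|_2\ge c_0\|v_0\|_2,$$
with $c_0>0$ independent of $\epsilon$. For large $\lambda$, set
$$A=\frac{r\lambda^\sigma}{4\|v_0\|_2},\qquad D=A^{\alpha/b},\qquad X(t)=(D+2\lambda t)e_1.$$
The hypotheses give $\lambda/D\to0$ and $A/D\to0$. Let $v^\lambda$ solve
$$i\partial_tv^\lambda+\Delta v^\lambda+\mu(D/|X(t)|)^bF(v^\lambda)=0,\qquad v^\lambda(0)=v_0.$$
The coefficient depends only on $t$ and tends to $1$ uniformly on $[0,t_0]$. Mass conservation and \eqref{L2} bound $v^\lambda$ in $S$, and Lemma \ref{stab} gives $v^\lambda\to v$ in $S$. The usual commutation with $\nabla$ and $x+2it\nabla$ shows that $xv^\lambda$ is bounded in $S$.

The function $\ell=Ae^{i(\lambda x_1-\lambda^2t)}v^\lambda(t,x-X(t))$ solves \eqref{INLS} with $|x|^{-b}$ replaced by $|X(t)|^{-b}$. Its part $\ell_0=\one_{|x|<D/2}\ell$ satisfies $\|\ell_0\|_S\ls A/D$. Writing $y=x-X(t)$, we have
\begin{align*}
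\big||x|^{-b}-|X|^{-b}\big||\ell|^p&\ls(A/D)|v^\lambda(t,y)|^\alpha|yv^\lambda(t,y)|+|x|^{-b}|\ell_0|^p,\\
|x|^{-b}|\ell|^\alpha&\ls|v^\lambda(t,y)|^\alpha+|x|^{-b}|\ell_0|^\alpha.
\end{align*}
By \eqref{L2}, Lemma \ref{stab} applies with $K$ independent of $\lambda$ and $\eta\ls A/D$. So the true solution satisfies $\|u-\ell\|_{L^\infty_tL^2_x}\to0$.

Construct $\tilde u$ from $\tilde v$ in the same way, with the same $A$ and $D$. As $\lambda\to\infty$, the $H^s$ norms of the two data tend to $r/4$ and $(1+\epsilon)r/4$, and their distance tends to $\epsilon r/4$. On the other hand, restricting the Fourier transform to bounded neighbourhoods of $\lambda e_1$ gives
$$\liminf_{\lambda\to\infty}\|u(t_0)-\tilde u(t_0)\|_{H^s}\ge c_0r/4.\qedhere$$
\end{proof}

We turn to the high-to-low transfer. Suppose that $\alpha\ne2$, and let
$$P(y,\tau)=\sum_{k=1}^3c_ke^{i(ky-k^2\tau)},\qquad c_2=1,\quad c_1=c_3=\epsilon.$$
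For small $\epsilon>0$, the mean $m$ of $F(P)$ over the torus is not zero. Indeed,
$$P=e^{i(2y-4\tau)}(1+\epsilon z_1+\epsilon z_2),\qquad z_1=e^{i(-y+3\tau)},\quad z_2=e^{i(y-5\tau)},$$
and $e^{i(2y-4\tau)}z_1^{n_1}z_2^{n_2}$ is constant only for $(n_1,n_2)=(3,1)$. Expanding $F(1+z)=(1+z)^{1+\alpha/2}(1+\bar z)^{\alpha/2}$ gives
$$m=4\binom{1+\alpha/2}{4}\epsilon^4+O(\epsilon^5),$$
and the binomial coefficient is nonzero for $\alpha\in(0,4)\setminus\{2\}$. We fix such an $\epsilon$.

For each small $\delta>0$ we shall construct free waves $\ell=\U f$, with $\|f\|_{H^s}$ arbitrarily small, times $t_*\le\min\{1,T\}$, and functions $\psi$ bounded in $H^\sigma$. On $[0,t_*]$ they will satisfy
\begin{equation}\label{crit}
\begin{gathered}
\||x|^{-b}|\ell|^\alpha\|_{S\to S'}\le C\delta^{\alpha/p},\qquad\|\mathcal D(\ell)\|_S\le C\delta,\\
\Big|\int_0^{t_*}\!\!\int|x|^{-b}F(\ell)\,\overline{\U\psi}\Big|\ge c\delta,
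\end{gathered}
\end{equation}
with $c,C$ independent of $\delta$ and $f$. Lemma \ref{stab} then gives
$$|\langle u(t_*),e^{it_*\Delta}\psi\rangle|\ge c\delta-C'\delta^{1+\alpha/p}-C'\|f\|_{H^s}.$$
Fixing $\delta$ small, we conclude that the flow is discontinuous at the origin.

\begin{lem}\label{casc1}
Let $\alpha\ne2$. The flow is discontinuous at the origin if $p\sigma>\min\{p/2,\,b+\alpha/2,\,1\}$, and also if $b=\sigma=1/2$.
\end{lem}

\begin{proof}
Let $0\le\phi\in C_c^\infty(\R^N)$ be nonzero, and put $\phi_L(x)=\phi(x_1/L,x')$. We make one of two choices: $L=\lambda$ and $\phi(0)>0$, or $L=1$ and $\phi$ supported in $|x|\ge8$. Set
$$\omega=\|\langle x\rangle^{-b}\phi_L\|_2,\qquad\psi=\omega^{-1}\langle x\rangle^{-b}\phi_L,\qquad f=A\phi_LP(\lambda x_1,0),$$
where $A^p\omega L/\lambda=\delta$. Let $t_*=\theta L/\lambda$, with $\theta\le\min\{1,T\}$ small.

We have $\omega^2\sim\int_0^L\langle y\rangle^{-2b}dy$, and $\psi$ is bounded in every Sobolev space. Also $\|f\|_{H^s}\ls A\lambda^{-\sigma}L^{1/2}$. This is $O(\lambda^{1/2-\sigma}\omega^{-1/p})$ for $L=\lambda$ and $O(\lambda^{1/p-\sigma})$ for $L=1$. Under the hypotheses, one of these tends to $0$ as $\lambda\to\infty$.

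By Galilean invariance,
$$\ell=A\sum_kc_ke^{i(k\lambda x_1-k^2\lambda^2t)}(\U\phi_L)(x-2k\lambda te_1).$$
Hence, for $t\le t_*$ and any $M$,
$$|\ell|\ls A\langle(x_1/L,x')\rangle^{-M},\qquad|\ell-A\phi_LP(\lambda x_1,\lambda^2t)|\ls A\theta.$$
On $B_1$ we have $|\ell|\ls\delta^{1/p}$. This is clear for $L=\lambda$. For $L=1$, the support condition gives $|\ell|\ls At_*\le A/\lambda$ there. Outside $B_1$,
$$\||x|^{-b}|\ell|^\alpha\|_{L^1_tL^\infty_x}\ls t_*A^\alpha\ls\delta^{\alpha/p},\qquad\||x|^{-b}F(\ell)\|_{L^1_tL^2_x}\ls t_*A^p\omega\le\delta.$$
Together with \eqref{L2} for $y=\one_{B_1}$, this proves the first line of \eqref{crit}.

In the integral in \eqref{crit}, replace $\U\psi$ by $\psi$, using $\|\U\psi-\psi\|_{L^2\cap L^\infty}\ls t$. Then replace $\ell$ by $A\phi_LP(\lambda x_1,\lambda^2t)$. The two errors are $O(\theta^2\delta)$. The functions $g=\omega^{-1}|x|^{-b}\phi_L^p\psi$ have $\int g\sim1$ and are equicontinuous in $L^1$ under translations. Since $\lambda^2t_*\to\infty$, averaging in $t$ and $x_1$ shows that the integral equals
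$$\theta\delta\Big(m\int g+O(\theta)+o(1)\Big).$$
Fixing $\theta$ small proves \eqref{crit}.
\end{proof}

\begin{lem}\label{casc2}
Let $N=2$ and $2-b\le p/2$. The flow is discontinuous at the origin if $p\sigma\ge2-b$.
\end{lem}

\begin{proof}
By \eqref{range}, $\alpha<2-b$, and so $p<2$.

\smallskip
\noindent\textit{Step 1. A concentrating profile.}
Let $g\ge0$ be smooth, nonzero and supported in a short arc of $\mathbb S^1$. Define
\begin{gather*}
E(y)=\int_{\mathbb S^1}e^{iy\cdot\omega}g(\omega)\,d\omega,\qquad Y(y,\tau)=\sum_kc_k\sqrt k\,e^{-ik^2\tau}E(ky),\\
W(y)=\frac1{2\pi}\int_0^{2\pi}F(Y(y,\tau))\,d\tau.
\end{gather*}
By stationary phase, $|E|+|\nabla E|\ls\langle y\rangle^{-1/2}$ and
$$Y(\rho\omega,\tau)=\sqrt{2\pi/\rho}\,\big(e^{-i\pi/4}g(\omega)P(\rho,\tau)+e^{i\pi/4}g(-\omega)P(-\rho,\tau)\big)+O(\rho^{-3/2}).$$
The two main terms have disjoint supports in $\omega$. Hence $|W|\ls\langle y\rangle^{-p/2}$ and
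$$\int_{\mathbb S^1}W(\rho\omega)\,d\omega=\rho^{-p/2}\big(\Pi(\rho)+O(1/\rho)\big),$$
where $\Pi$ is periodic and its mean is a positive multiple of $m$. In particular $W\ne0$.

If $2-b=p/2$, let $y_0=0$ and let $\gamma\neq0$ be the mean of $\Pi$. If $2-b<p/2$, then $W\in L^n$ for some $1<n<2/(2-b)$. The Riesz potential of order $2-b$ is injective on that space. So there is $y_0$ with
$$\gamma:=\int|y|^{-b}W(y-y_0)\,dy\ne0.$$

Take $\chi\in C_c^\infty(\R)$ with $\int\chi=1$, and define the free waves
$$\ell^\lambda(t,x)=\sum_kc_k\sqrt k\int\chi(\zeta)e^{-it(k^2\lambda^2+\zeta)}E\big(\sqrt{k^2\lambda^2+\zeta}\,(x-y_0/\lambda)\big)\,d\zeta.$$
They have frequency $\sim\lambda$ and $L^2$ norm $O(1)$. They satisfy $|\ell^\lambda|\ls\langle\lambda x\rangle^{-1/2}$ and, for bounded $x$,
\begin{equation}\label{app}
|\ell^\lambda-Y(\lambda x-y_0,\lambda^2t)|\ls(t+\lambda^{-1})\langle\lambda x\rangle^{-1/2}.
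\end{equation}

\smallskip
\noindent\textit{Step 2. The data.}
Let $\ell=\sum_{n=1}^KA_n\ell^{\lambda_n}$ and $h_n=A_n\langle\lambda_nx\rangle^{-1/2}$.

If $2-b=p/2$, take $K=1$ and $A_1^p=\delta\lambda_1^{2-b}/\log\lambda_1$, with $\lambda_1\to\infty$. Then $\|\ell(0)\|_{H^s}\ls(\log\lambda_1)^{-1/p}$.

If $2-b<p/2$, take $A_n^p=\delta\lambda_n^{2-b}/K$, with $K$ large. Given $K$, let $\lambda_1$ and the ratios $\lambda_{n+1}/\lambda_n$ tend to infinity. Then $\|\ell(0)\|_{H^s}^2\ls K^{1-2/p}$, which is small. In $L^p(|x|^{-b}dx)$ the functions $h_n$ have norm $\sim(\delta/K)^{1/p}$ and concentrate on disjoint annuli. Thus
$$F(\ell)=\sum_nF(A_n\ell^{\lambda_n})+o(1)\qquad\text{in }L^\infty_tL^1(|x|^{-b}dx).$$

In both cases $|\ell|\ls\delta^{1/p}$ outside $B_1$. The majorant $H=|x|^{-b}(\sum_nh_n)^p$ satisfies $\|H\|_{L^1(B_1)}+\|H\|_{L^2(B_1^c)}\ls\delta$, with constants independent of $K$.

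\smallskip
\noindent\textit{Step 3. Verification of \eqref{crit}.}
We have $|x|^{-b}|\ell|^\alpha\ls H^{\alpha/p}|x|^{-b/p}$ and $\alpha+b/2<p$. So this potential is $O(\delta^{\alpha/p})$ in $L^\infty_t(L^n+L^\infty)$ for a fixed $n>1$. This gives the first bound in \eqref{crit}, since $r_0$ may be taken large.

In two dimensions, the proof of \eqref{trace} gives $\|\U f\|_{L^\infty_xL^2_t}\ls\|f\|_2$ for all $f$. Apply duality, Strichartz's estimate and the Christ--Kiselev lemma \cite{CK} to a source concentrated at each point $x$, and then integrate in $x$. Since $q_0>2$, this yields $\|\mathcal IG\|_S\ls\|G\|_{L^1_xL^2_t}$. The bounds on $H$ now give $\|\mathcal D(\ell)\|_S\ls\delta$.

Finally, fix a real $\psi\in C_c^\infty$ equal to $1$ near the origin, and take $t_*=\theta$. Replace $\U\psi$ by $\psi$, use \eqref{app}, and average in time. The integral in \eqref{crit} becomes
$$\theta\sum_nA_n^p\lambda_n^{b-2}\int|y|^{-b}W(y-y_0)\psi(y/\lambda_n)\,dy+O(\theta^2\delta)+o(1)=\theta\delta\big(\gamma+O(\theta)+o(1)\big).$$
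Fixing $\theta\le T$ small completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ill}]
If $s<s_h$ and $\alpha\ne2$, or if $s=s_h$ and \eqref{E} holds, apply Lemma \ref{casc1} or Lemma \ref{casc2}.

If $\alpha=2$, then $N=1$, $b<1$ and $s_*=\max\{s_c,s_g\}$. Here $s_g>-1/2$, so Lemma \ref{scga} covers every $s<s_*$.

There remains the case $s_h\le s<\max\{s_c,s_g\}$, in which $s\ge-1/2$. If $s<s_g$, then $b<\alpha/2$ and Lemma \ref{scga} applies. If $s<s_c$, that lemma applies once we know that $s>-N/2$. This could fail only for $N=1$ and $s=s_h=-1/2$. But then $\alpha\le1$, so $s_c<-1/2$, contrary to $s<s_c$.
\end{proof}

\end{document}
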